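\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The Bernstein problem in a Randers space]{The Bernstein problem in a Randers space without ellipticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Bernstein problem for the Busemann--Hausdorff measure in three-dimensional Minkowski Randers spaces: for every $b=\|\beta\|_\alpha<1$, an entire minimal graph over any plane is a plane. This was known for $b<1/\sqrt3$, where the equation is elliptic. For $b>1/\sqrt3$ the equation is of mixed type, and the proof goes through a Liouville theorem for transonic potential flows. We also show that over $\R^n$, $n\ge4$, the Bernstein theorem fails for every $b>1/\sqrt{n+1}$, even for graphs with bounded gradient.
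\end{abstract}

\maketitle

\section{Introduction}

The Minkowski Randers space $(\R^{n+1},F=\alpha+\beta)$ is the simplest Randers space form. It is determined by the number $b=\|\beta\|_\alpha\in[0,1)$. The critical hypersurfaces of the Busemann--Hausdorff measure were introduced in \cite{Shen} and will be called \emph{BH-minimal}. Explicit examples are known in several Randers space forms, including the hyperbolic ones (\cite{CS2}). The basic global question is the \emph{Bernstein problem}: must an entire BH-minimal graph be a hyperplane? For the Holmes--Thompson measure the question reduces to the Euclidean one (\cite{HS}).

Souza, Spruck and Tenenblat \cite{SST} gave an affirmative answer for $n=2$ and $b<1/\sqrt3$, by showing that the equation is then elliptic of mean curvature type in the sense of \cite{Si1}. For related theorems in $(\alpha,\beta)$-spaces see \cite{CS1}. In general the area integrand is elliptic exactly when $b<1/\sqrt{n+1}$. For elliptic integrands the Bernstein theorem holds when $n=2,3$ (\cite{Je,Si2}), can fail when $n\ge4$ (\cite{MY}), and holds for all $n$ if the gradient is bounded or grows slowly (\cite{Ya}).

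None of these results applies when $b>1/\sqrt{n+1}$. The equation is then hyperbolic for an open set of tangent planes, and the maximum principle and the interior estimates are lost. Moreover, there are minimal cones which are entire Lipschitz graphs with a single singular point (\cite{SST}). In the elliptic theory, singular cones are the usual source of counterexamples to the Bernstein theorem.

This paper shows that, nevertheless, \emph{for $n=2$ the Bernstein theorem holds for every $b<1$}. The graph may be taken over any plane, it need only be $C^2$, and no growth condition is imposed. The hyperbolic part of the equation is that of a steady gas flow, and the main step is to prove that a $C^2$ potential flow on the whole plane is uniform, with supersonic, sonic and vacuum points all allowed. In the other direction, we show that \emph{for $n\ge4$ and every $b>1/\sqrt{n+1}$ there are nontrivial entire BH-minimal graphs with bounded gradient}. This bound on $b$ is optimal. We do not settle the case $n=3$, $b\ge1/2$.

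We use ideas from two other subjects. The Riccati equation along characteristics is due to Lax \cite{Lax}. Bialy \cite{Bi} and Bialy and Mironov \cite{BM} used it up to the sonic line for periodic solutions of $p$-systems of mixed type. Here there is no periodicity, and the characteristics may also approach the vacuum. Global solutions of three-dimensional wave equations violating the null condition were constructed for positive times by Yu \cite{Yu}, and in the entire spacetime, for the Euler equations, by Abbrescia, Speck and Yu \cite{ASY}. The idea of using slowly decaying data with a favorable sign comes from this line of work. Our equation is different, and we give a direct proof.

In Section 2 we write the minimal surface equation in terms of the navigation data. In Section 3 we prove the Liouville theorem for transonic flows (Theorem \ref{liouville}). In Section 4 we prove a rigidity theorem for surfaces whose Gauss map omits an open set (Theorem \ref{gauss}) and deduce the Bernstein theorem (Theorem \ref{bernstein}). In Section 5 we construct the nontrivial entire graphs (Theorem \ref{example}).

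\section{The minimal surface equation in navigation form}

Let $(h,W)$ be the navigation data of $F$ (\cite{BRS}). Thus $h$ is a Euclidean metric, $\|W\|_h=b$, and the unit ball of $F$ is the unit ball of $h$ translated by $W$. All metric notions below refer to $h$. We choose orthonormal coordinates with $W=be$, where $e=e_{n+1}$. Hypersurfaces are connected, oriented, without boundary and of class $C^2$. An \emph{entire graph} is a hypersurface which, in some linear coordinates, is the graph of a $C^2$ function on all of $\R^n$. These coordinates need not be adapted to $W$.

Let $\Sigma$ be a hypersurface with unit normal $N$, and denote
\[ z=\la N,e\ra,\qquad T=e-zN,\qquad B=dN. \]
A tangent hyperplane cuts the unit ball of $F$ in a round ball of radius $\sqrt{1-b^2z^2}$. Hence the Busemann--Hausdorff measure of $\Sigma$ is $\varphi(z)\,dA$, where
\[ \varphi(z)=(1-b^2z^2)^{-n/2}. \]
Let $\Psi(p)=|p|\varphi(p_{n+1}/|p|)$. Then $\nabla\Psi(N)=\Phi(z)N+\varphi'(z)e$, where
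\[ \Phi(z)=\varphi-z\varphi'=\frac{1-(n+1)b^2z^2}{(1-b^2z^2)^{(n+2)/2}}. \]
Since $\nabla z=BT$, the Euler--Lagrange equation of $\int\Psi(N)\,dA$ is
\begin{equation}\label{min}
\dv_\Sigma\nabla\Psi(N)=\Phi(z)\tr B+\varphi''(z)\la BT,T\ra=0.
\end{equation}
This is the flat case of the mean curvature formula in \cite[Corollary 2.6]{CS2}. Put
\[ z_0=\min\Big\{1,\frac1{b\sqrt{n+1}}\Big\}, \]
with $z_0=1$ if $b=0$. Since $\varphi''\ge0$, equation (\ref{min}) is elliptic where $|z|<z_0$. If $z_0<1$, then $\Phi(\pm z_0)=0$.

Now let $b>1/\sqrt{n+1}$, and let $\Sigma$ be a graph $x_{n+1}=u(x)$. Denote
\[ q=|\nabla u|,\qquad q_0=\sqrt{(n+1)b^2-1}, \]
so that $|z|\ge z_0$ if and only if $q\le q_0$. The area density is $(1+q^2)^{(n+1)/2}(1-b^2+q^2)^{-n/2}$, and its derivative is $-q\rho(q)$, where
\begin{equation}\label{rho}
\rho(q)=(q_0^2-q^2)\,(1+q^2)^{(n-1)/2}\,(1-b^2+q^2)^{-(n+2)/2}.
\end{equation}
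Therefore (\ref{min}) becomes
\begin{equation}\label{gas}
\dv\big(\rho(|\nabla u|)\nabla u\big)=0.
\end{equation}
For $q\le q_0$ this is the equation of a steady potential flow with density $\rho$. Its \emph{Mach number} $M$ is defined by $M^2=-q\rho'/\rho$, and (\ref{rho}) gives
\begin{equation}\label{mach}
M^2=\frac{2q^2}{q_0^2-q^2}+\frac{(n+2)q^2}{1-b^2+q^2}-\frac{(n-1)q^2}{1+q^2}.
\end{equation}
We call a function $\rho$ on a bounded interval $[0,q_0)$ \emph{admissible} if
\begin{enumerate}
\item[(a)] $\rho$ is a positive smooth function of $q^2$, and $\rho\to0$ as $q\to q_0$;
\item[(b)] $M^2$ has positive derivative on $(0,q_0)$, and $\int_0^{q_0}M\,dq<\infty$.
\end{enumerate}

\begin{lem}\label{adm}
If $n=2$ and $1/\sqrt3<b<1$, then the function (\ref{rho}) is admissible.
\end{lem}

\begin{proof}
Condition (a) is clear, and $M=O((q_0-q)^{-1/2})$. The derivative of (\ref{mach}) with respect to $q^2$ is
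\[ \frac{2q_0^2}{(q_0^2-q^2)^2}+\frac{4(1-b^2)}{(1-b^2+q^2)^2}-\frac1{(1+q^2)^2}. \]
Since $q_0^2<2$, the first term is greater than $1$. So the sum is positive.
\end{proof}

\section{Entire transonic flows in the plane}

In this section $\rho$ is any admissible function. We assume that $u\in C^2(\R^2)$, that $q=|\nabla u|\le q_0$, and that (\ref{gas}) holds on the open set $\{q<q_0\}$.

By (a) and (b), $M$ increases from $0$ to $\infty$. So there is a unique sonic speed $q_*$ with $M(q_*)=1$. The equation is elliptic where $q<q_*$ and hyperbolic in
\[ \Omega=\{x\in\R^2:\ q_*<q(x)<q_0\}. \]
Where $q>0$ we write $\nabla u=q\xi$ with $\xi=(\cos\theta,\sin\theta)$. The angle $\theta$ is defined locally. The symbol $\perp$ denotes rotation by $\pi/2$, and vector fields act on functions as derivations.

\begin{lem}\label{vacuum}
There is a constant $\theta_0$ such that $\theta\in\theta_0+\pi\mathbb Z$ on the set $\{q=q_0\}$. If $q$ is constant on $\R^2$, then $u$ is affine.
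\end{lem}

\begin{proof}
The field $\nabla u$ is bounded and $C^1$, so its flow is complete. Along a trajectory in $\{q<q_0\}$, the derivative of $\log\rho$ is $-\Delta u$, which is bounded on bounded time intervals. By (a), such a trajectory never reaches $\{q=q_0\}$ in either direction. Hence $\{q=q_0\}$ is invariant under the flow.

On this set $q^2$ attains its maximum, so $D^2u\,\nabla u=0$. The trajectories in it are therefore complete straight lines. Distinct trajectories do not meet, so these lines are parallel.

If $q$ is a positive constant, the same argument applies to all trajectories, and $\nabla u$ is constant by continuity. The case $q\equiv0$ is trivial.
\end{proof}

For $q_*<q<q_0$, define the Mach angle $\mu\in(0,\pi/2)$ and the Prandtl--Meyer function $P$ (\cite{CF}) by
\[ \sin\mu=\frac1M,\qquad dP=\cot\mu\,\frac{dq}q. \]
The function $P$ is increasing. By (b), it has a finite limit $P_0$ at $q_0$, and $\mu_P:=d\mu/dP<0$. On $\Omega$ we put
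\begin{equation}\label{RS}
e_\pm=\cos\mu\;\xi\pm\sin\mu\;\xi^\perp,\qquad R=\theta-P,\qquad S=-\theta-P,
\end{equation}
and
\[ E=\Big(\frac{\sin2\mu}{\rho q^2}\Big)^{1/2}. \]
All of these are $C^1$. As a function of $q$, the weight $E$ tends to $0$ at $q_*$ and is bounded on $(q_*,q_1]$ for each $q_1<q_0$.

\begin{lem}\label{char}
In $\Omega$ we have $e_+R=0$, $e_-S=0$ and
\begin{equation}\label{div}
\dv e_+=\frac{1-\mu_P}2\;e_+^\perp R+e_+(\log E).
\end{equation}
\end{lem}

\begin{proof}
The field $q\xi$ has zero curl, so $q\,\xi\theta=\xi^\perp q$. Equation (\ref{gas}) reads $q\,\xi^\perp\theta=(M^2-1)\,\xi q$. Thus
\begin{equation}\label{sys}
\xi\theta=\tan\mu\;\xi^\perp P,\qquad \xi^\perp\theta=\cot\mu\;\xi P.
\end{equation}
This gives $e_\pm\theta=\pm e_\pm P$, which proves the first two identities.

Since $e_-=\cos2\mu\;e_+-\sin2\mu\;e_+^\perp$ and $R+S=-2P$, we get
\[ e_+^\perp S=\cot2\mu\;e_+S=-2\cot2\mu\;e_+P,\qquad e_+^\perp P=-\tfrac12e_+^\perp R+\cot2\mu\;e_+P. \]
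The unit field $e_+$ has direction angle $\theta+\mu=R+P+\mu$. Hence
\[ \dv e_+=e_+^\perp(R+P+\mu)=\frac{1-\mu_P}2\;e_+^\perp R+\cot2\mu\;e_+(P+\mu). \]
Finally, $\cot2\mu\cot\mu=(M^2-2)/2$, and so
\[ \cot2\mu\,(dP+d\mu)=-\tfrac12d\log\rho-d\log q+\tfrac12d\log\sin2\mu=d\log E.\qedhere \]
\end{proof}

The next lemma is the main step. By (\ref{div}), converging characteristics of one family can avoid focusing only by approaching the vacuum $q=q_0$. The other family prevents them from doing so.

\begin{lem}\label{super}
The gradient $\nabla u$ is locally constant in $\Omega$.
\end{lem}

\begin{proof}
The reflection $x_2\mapsto-x_2$ interchanges $R$ and $S$, so it suffices to prove that $e_+^\perp R=0$. Replacing $u$ by $-u$ changes the sign of $e_+^\perp R$. We may therefore suppose, for a contradiction, that $e_+^\perp R<0$ at a point $x_0\in\Omega$.

Let $Z(s,a)$, $0\le s<\ell(a)$, be the maximal forward integral curve of $e_+$ in $\Omega$ with $Z(0,a)=x_0+a\,e_+^\perp(x_0)$. We continue $\theta$ along these curves and regard all quantities as functions of $(s,a)$. Then $R=R(a)$. For small $a$ we have $R'(a)<0$ and $J:=\det(Z_s,Z_a)>0$. Since $R$ is strictly monotone, we can choose an interval $I=[a_0,a_1]$ of such values, with $a_0<a_1$, on which
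\begin{equation}\label{avoid}
R(a)+P_0\notin\theta_0+\pi\mathbb Z.
\end{equation}

We have $J_s=J\dv e_+$ and $R'(a)=J\,e_+^\perp R$. By (\ref{div}),
\[ \frac{\pa}{\pa s}\Big(\frac JE\Big)=\frac{1-\mu_P}{2E}\,R'(a)\le-\frac{|R'(a)|}{2E}. \]
Thus $J/E$ is positive and decreasing. It follows that there are $c,C>0$, independent of $a\in I$, such that
\begin{equation}\label{ric}
|e_+^\perp R|\ge\frac cE,\qquad \int_0^{\ell(a)}\frac{ds}E\le C.
\end{equation}
In particular, for each $q_1<q_0$,
\begin{equation}\label{length}
\big|\{s\in[0,\ell(a)):\ q(s,a)\le q_1\}\big|\le C(q_1)\qquad\text{for all }a\in I.
\end{equation}

We first claim that $\ell(a)=\infty$ on $I$. Otherwise $Z(s,a)$ converges to a point $y\in\pa\Omega$ as $s\to\ell(a)$. If $q(y)=q_*$, then $E\to0$, while
\[ |\nabla R|\le|\nabla\theta|+q^{-1}\cot\mu\,|\nabla q| \]
stays bounded because $u$ is $C^2$ near $y$. This contradicts (\ref{ric}). If $q(y)=q_0$, then $\theta=R+P\to R(a)+P_0$, which contradicts Lemma \ref{vacuum} and (\ref{avoid}). The claim follows.

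Thus $Z$ extends to a $C^1$ local diffeomorphism from a neighborhood of the half-strip $D=[0,\infty)\times I$ into $\Omega$. The derivative $\pa_su=q\cos\mu$ is positive. For a fixed $q_1\in(q_*,q_0)$, it is bounded away from zero where $q\ge q_1$. By (\ref{length}), $u(s,a)\to\infty$ as $s\to\infty$, uniformly in $a$. So the sublevel sets of $u$ in $D$ are compact.

Now lift $-e_-$ by $Z$ to a continuous vector field, and follow an integral curve from a point $(s,a_0)$ with $s>0$. Along this curve $S$ is constant, $a$ increases at the rate $\sin2\mu/J$, and $u$ decreases at the rate $q\cos\mu$. While the curve is in $D$, it lies in a compact sublevel set of $u$, on which $q\cos\mu$ has a positive minimum. Hence it reaches the side $\{a=a_1\}$ or the base $\{s=0\}$ in finite time. At the point reached,
\[ -S=R+2P\le\max\Big\{R(a_1)+2P_0,\ R(a_0)+2\max_{a\in I}P(0,a)\Big\}=:R(a_0)+2P_1. \]
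Here $P_1$ does not depend on $s$, and $P_1<P_0$ because $R(a_1)<R(a_0)$ and the base is compact in $\Omega$. At the initial point, $-S=R(a_0)+2P(s,a_0)$. Therefore $P(s,a_0)\le P_1<P_0$ for all $s>0$. This contradicts (\ref{length}).
\end{proof}

\begin{thm}\label{liouville}
Let $\rho$ be admissible. If $u\in C^2(\R^2)$ satisfies $|\nabla u|\le q_0$ and solves (\ref{gas}) on $\{|\nabla u|<q_0\}$, then $u$ is affine.
\end{thm}

\begin{proof}
If $x_0\in\Omega$, then by Lemma \ref{super} the set $\{\nabla u=\nabla u(x_0)\}$ is open and closed, and $u$ is affine. If $\Omega$ is empty, then either $q\equiv q_0$ or $q\le q_*$ everywhere. The first case is covered by Lemma \ref{vacuum}.

In the second case, let $A(x)$ be the derivative of the map $p\mapsto\rho(|p|)p$ at $\nabla u(x)$. It is a bounded symmetric matrix with eigenvalues $\rho>0$ and $\rho(1-M^2)\ge0$. Each $v=\pa_iu$ is a bounded weak solution of $\dv(A\nabla v)=0$. For a compactly supported Lipschitz function $\eta$, testing with $\eta^2v$ gives
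\[ \int\eta^2\la A\nabla v,\nabla v\ra\le4\int v^2\la A\nabla\eta,\nabla\eta\ra\le C\int|\nabla\eta|^2. \]
We use the logarithmic cutoffs
\begin{equation}\label{cut}
\eta_k(x)=\min\Big\{1,\Big(2-\frac{\log|x|}{\log k}\Big)_+\Big\},
\end{equation}
for which the right side is $O(1/\log k)$. It follows that $D^2u=0$ where $q<q_*$. If this set is nonempty, $u$ is affine as before. Otherwise $q\equiv q_*$, and Lemma \ref{vacuum} applies.
\end{proof}

\begin{rem}
The density $\rho=(1-q^2/q_0^2)^{1/(\gamma-1)}$ of a polytropic gas is admissible for every $\gamma>1$. So every $C^2$ steady potential flow of such a gas on the whole plane is uniform. No subsonic assumption and no condition at infinity are needed.
\end{rem}

\section{The Bernstein theorem in a three-dimensional Randers space}

In this section $n=2$ and $0\le b<1$. We first bound the area of an entire graph. When $z_0<1$, the field $\nabla\Psi$ is constant on each of the two circles $z=\pm z_0$, and we truncate it there.

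\begin{lem}\label{area}
An entire BH-minimal graph $\Sigma$ satisfies $\mathrm{Area}(\Sigma\cap\{|x|<r\})\le Cr^2$ for all $r>0$.
\end{lem}

\begin{proof}
Define a vector field along $\Sigma$ by
\[ Y=\nabla\Psi(N)\quad\text{if }|z|\le z_0,\qquad Y=\pm\varphi'(z_0)e\quad\text{if }\pm z>z_0. \]
The second case occurs only if $z_0<1$, and then $\Phi(\pm z_0)=0$. So $Y$ is bounded and locally Lipschitz. In the first case $\la Y,N\ra=\varphi(z)\ge1$. In the second, $\la Y,N\ra\ge z_0\varphi'(z_0)=\varphi(z_0)\ge1$.

Almost everywhere, $dY$ is either $0$ or $D^2\Psi(N)\circ B$. Hence $dY$ takes tangent values, and it has trace zero by (\ref{min}). Extend $Y$ to $\R^3$ so that it is constant along the graph direction, which is transversal to $\Sigma$. Then $\dv Y=0$ almost everywhere. The divergence theorem on the part of $\{|x|<r\}$ on one side of $\Sigma$ gives the bound with $C=4\pi\sup|Y|$.
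\end{proof}

The next proof pulls back a $1$-form by the Gauss map, a familiar device for equations of mean curvature type (cf. \cite{Si1}). We choose a form supported where the equation is uniformly elliptic.

\begin{thm}\label{gauss}
Let $\Sigma$ be a properly immersed BH-minimal surface in $(\R^3,F)$ such that $\mathrm{Area}(\Sigma\cap\{|x|<r\})\le Cr^2$ for large $r$. If its Gauss map omits a nonempty open subset of the band $\{|z|<z_0\}\subset S^2$, then $\Sigma$ is a plane.
\end{thm}

\begin{proof}
We use the height $z$ and the longitude $\psi\in(0,2\pi)$ on $S^2$. After a rotation about $e$, the Gauss map omits a neighborhood of an arc $\Gamma=\{\psi=0,\ z_-\le z\le z_+\}$, where $-z_0<z_-<z_+<z_0$. Let $\zeta(z)$ be a smooth function equal to $0$ for $z\le z_-$ and to $1$ for $z\ge z_+$. For any $z_1$ with $|z_\pm|<z_1<z_0$, define
\[ \chi(z)=(z_1^2-z^2)_+,\qquad g(z)=\int_{-1}^z\chi,\qquad
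\omega=\big(g(z)-g(1)\zeta(z)\big)\,d\psi-g(1)\zeta'(z)\,\psi\,dz. \]
The form $\omega$ is $C^1$ on $S^2\setminus\Gamma$ and vanishes for $|z|\ge z_1$. It satisfies
\[ d\omega=\chi\,dz\wedge d\psi,\qquad |\omega|\le C\chi. \]
Since $dz\wedge d\psi$ is the area form up to sign, $N^*d\omega=\pm\chi(z)\det B\,dA$ with a fixed sign.

Where $|z|\le z_1$, equation (\ref{min}) is a linear relation between the principal curvatures, and its two coefficients lie between positive constants. So $|B|^2\le-C\det B$ there. For a compactly supported Lipschitz function $\eta\ge0$, Stokes' theorem gives
\[ \int_\Sigma\eta^2\chi|B|^2\le C\Big|\int_\Sigma\eta^2N^*d\omega\Big|
=2C\Big|\int_\Sigma\eta\,d\eta\wedge N^*\omega\Big|\le C'\int_\Sigma\eta|\nabla\eta|\,\chi|B|. \]
Hence $\int_\Sigma\eta^2\chi|B|^2\le C\int_\Sigma|\nabla\eta|^2$. For the cutoffs (\ref{cut}), the right side tends to zero by the area bound. Letting $z_1\to z_0$, we conclude that $B=0$ wherever $|z|<z_0$. If there is such a point, the set where $N$ takes its value at that point is open and closed, and $\Sigma$ is a plane.

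It remains to consider the case $|z|\ge z_0$ on all of $\Sigma$. If $z_0=1$, then $\Sigma$ is a horizontal plane. Let $z_0<1$. The orthogonal projection $\pi:\Sigma\to e^\perp$ satisfies $|d\pi(v)|\ge z_0|v|$, and $\Sigma$ is complete. So $\pi$ is a covering map, hence a diffeomorphism. Thus $\Sigma$ is the graph of an entire solution of (\ref{gas}) with $|\nabla u|\le q_0$. It is a plane by Lemma \ref{adm} and Theorem \ref{liouville}.
\end{proof}

\begin{thm}\label{bernstein}
Let $F=\alpha+\beta$ be any Randers norm on $\R^3$, $0\le\|\beta\|_\alpha<1$. Then every entire BH-minimal graph of class $C^2$, over any plane, is a plane.
\end{thm}

\begin{proof}
An entire graph is properly embedded, and it has quadratic area growth by Lemma \ref{area}. Its Gauss map omits an open hemisphere, and every open hemisphere meets the band $\{|z|<z_0\}$. So Theorem \ref{gauss} applies.
\end{proof}

\begin{rem}
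Let $b>1/\sqrt3$. The cone $u=q_0|x|$ of \cite{SST} is an entire weak solution of (\ref{gas}), so Theorem \ref{bernstein} is false if one singular point is allowed. Completeness alone does not exclude hyperbolic points. Indeed, a helicoid with axis $e$ satisfies $\tr B=\la BT,T\ra=0$, so it is BH-minimal, and $z$ takes every value in $(-1,1)$ on it.
\end{rem}

\section{Nontrivial entire BH-minimal graphs in higher dimensions}

Let $n\ge4$ and $1/\sqrt{n+1}<b<1$, and let $\rho$ be given by (\ref{rho}). We look for a solution of (\ref{gas}) of the form $u=u(\tau,r)$, where $(\tau,y)\in\R\times\R^3$ are the first four coordinates and $r=|y|$.

By (\ref{mach}), we can fix $q_1<q_0$ near $q_0$ with $M(q_1)>1$ and $M'(q_1)>0$. For $q$ near $q_1$ we define $\mu$ and $P$ as in Section 3, with $P(q_1)=0$. Write $(u_\tau,u_r)=q(\cos\theta,\sin\theta)$, define $R,S$ by (\ref{RS}), and put
\[ U=(R,S),\qquad V=(u_\tau-q_1,\nabla_yu),\qquad t=c_1\tau,\qquad c_1=\tan\mu(q_1). \]
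For small $V$, the quantity $|V|$ is comparable to $|U|$, and $|\nabla_yV|$ is comparable to $|U_r|+|\theta|/r$. Below, $\e>0$ is small, and the constants $C$ depend only on $n$, $b$ and $q_1$.

The second equation of (\ref{sys}) now has the extra term $-2\sin\theta/r$ on its right side. With $L_\pm=\pa_t+\lambda_\pm\pa_r$ we obtain
\[ L_+R=\frac{G_+}r,\quad L_-S=\frac{G_-}r,\qquad
\lambda_\pm=\frac{\tan(\theta\pm\mu)}{c_1},\quad G_\pm=-\frac{2\sin\mu\sin\theta}{c_1\cos(\theta\pm\mu)}. \]
Here $\lambda_\pm$ and $G_\pm$ are smooth functions of $U$. Since $2\theta=R-S$, $2P=-R-S$ and $\mu_P<0$, we have
\begin{equation}\label{coef}
\lambda_\pm=\pm1+O(|U|),\qquad G_\pm=(S-R)(1+O(|U|)),\qquad \frac{\pa\lambda_+}{\pa R}>0.
\end{equation}
Denote
\[ X=rR_r+R+\theta,\qquad Y=rS_r+S-\theta. \]
On the axis $r=0$ we have $\theta=0$, so $X=Y$ there. Also $(r(R+S))_r=X+Y$ and $(r^2(R-S))_r=r(X-Y)$. Therefore
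\begin{equation}\label{recover}
|U|\le\frac Cr\int_0^r(|X|+|Y|)\,dr',\qquad r|U_r|\le C(|X|+|Y|+|U|).
\end{equation}
Differentiating the equations for $R$ and $S$ gives
\begin{align*}
L_+X&=-r(\lambda_+)_rR_r+\lambda_+R_r+(G_+)_r-\frac{\lambda_+-\lambda_-}2S_r+\frac{G_+-G_-}{2r},\\
L_-Y&=-r(\lambda_-)_rS_r+\lambda_-S_r+(G_-)_r+\frac{\lambda_+-\lambda_-}2R_r-\frac{G_+-G_-}{2r}.
\end{align*}
The linear terms cancel by (\ref{coef}), and so
\begin{equation}\label{XY}
\begin{aligned}
L_+X&=-r(\lambda_+)_rR_r+O\big(|U|(|U_r|+|\theta|/r)\big),\\
L_-Y&=-r(\lambda_-)_rS_r+O\big(|U|(|U_r|+|\theta|/r)\big).
\end{aligned}
\end{equation}

At $t=0$ we prescribe
\begin{equation}\label{data}
u=0,\qquad P(u_\tau)=-\frac\e r\int_0^r(1+s^2)^{-3/4}\,ds.
\end{equation}
Then $X=Y=\e(1+r^2)^{-3/4}$ at $t=0$. The data are smooth in $y$, and $|\nabla_y^kV(0)|\le C_k\e(1+r)^{-1-k}$. In particular, $\nabla_yV(0)$ belongs to every $H^k(\R^3)$.

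For small $V$, equation (\ref{gas}) is a quasilinear wave equation, which is a symmetric hyperbolic system for $V$. We use the following facts from the classical local theory (\cite{Ka}, \cite[Chapter 2]{Ma}), applied to $V-V(0)$. There is a unique smooth solution on a maximal interval $[0,t^*)$, with $V-V(0)$ continuous in every $H^k$. If $t^*<\infty$, then $V$ leaves a fixed neighborhood of $0$ or $\|\nabla_yV\|_\infty$ is unbounded. While $V$ is small,
\begin{equation}\label{energy}
\|\nabla_yV(t)\|_{H^k}\le C_k\|\nabla_yV(0)\|_{H^k}\exp\Big(C_k\int_0^t\|\nabla_yV\|_\infty\,dt'\Big).
\end{equation}
By uniqueness, the solution is radial in $y$. We introduce
\[ \delta=\e^{3/4},\qquad \sigma=1+t+r,\qquad \kappa=1+\big(|t-r|-\sigma^{1/10}\big)_+. \]

\begin{lem}\label{boot}
Let $\e$ be sufficiently small, and suppose that on an interval $[0,t_1]\subset[0,t^*)$
\begin{equation}\label{H}
\|V(t)\|_\infty+(1+t)\|\nabla_yV(t)\|_\infty\le\delta.
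\end{equation}
Then (\ref{H}) holds on $[0,t_1]$ with $C\e$ in place of $\delta$.
\end{lem}

\begin{proof}
Consider a compact region $\{0\le t\le t_2,\ r+2t\le\Lambda\}$ with $t_2\le t_1$. Since $|\lambda_\pm|<2$, it contains the backward characteristics from its points, up to $t=0$ or $r=0$. Suppose that in this region
\begin{equation}\label{B}
|X|\le\delta\kappa^{-3/2},\qquad |Y|\le\delta\sigma^{-3/2}.
\end{equation}
We shall improve $\delta$ to $4\e$ in (\ref{B}).

Where $r\le\sigma/4$, both $\kappa$ and $1+t$ are comparable to $\sigma$. There (\ref{recover}) gives
\begin{equation}\label{in}
|U|+r|U_r|\le C\delta\sigma^{-3/2}.
\end{equation}
By (\ref{H}), $|U_r|+|\theta|/r\le C\delta/\sigma$ there. So both right sides of (\ref{XY}) are $O(\delta^2\sigma^{-5/2})$ in this part of the region.

Where $r>\sigma/4$, we use $\int_0^r\kappa^{-3/2}dr'\le C\sigma^{1/10}$ to get
\begin{equation}\label{out}
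|U|+|rS_r|+|rR_r-X|\le C\delta\sigma^{-9/10}.
\end{equation}
Thus, in the whole region, (\ref{XY}) takes the form
\begin{equation}\label{red}
L_+X=-aX^2+\mathcal E_+,\qquad L_-Y=\mathcal E_-,\qquad
|\mathcal E_\pm|\le C\delta\sigma^{-19/10}|X|+C\delta^2\sigma^{-5/2}.
\end{equation}
Here $a=0$ if $r\le\sigma/4$, and $a=r^{-1}\pa\lambda_+/\pa R$ otherwise. By (\ref{coef}), $0\le a\le C/\sigma$.

We first estimate $Y$. Follow the characteristic of $L_-$ from $(t,r)$ back to $t=0$. This takes time at most $\sigma$, and $L_-\sigma=O(\delta)$, so $\sigma$ changes only by a factor $1+O(\delta)$. Since $L_-(t-r)\ge1$, the integral of $\kappa^{-3/2}$ along the curve is at most $C\sigma^{1/10}$. By (\ref{B}) and (\ref{red}), $Y$ changes by at most
\[ C\delta^2(\sigma^{-9/5}+\sigma^{-3/2})\le C\e^{3/2}\sigma^{-3/2}. \]
At $t=0$ we have $\e\le\sigma^{3/2}Y\le2\e$. Hence
\begin{equation}\label{Yb}
\tfrac12\e\sigma^{-3/2}\le Y\le3\e\sigma^{-3/2}.
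\end{equation}

Next we estimate $X$. A characteristic of $L_+$ starts on $t=0$ or on $r=0$. Let $\sigma_0$ be the value of $\sigma$ at its starting point. There $X=Y$, so $X$ satisfies (\ref{Yb}). Along the curve, $1\le L_+\sigma\le3$. We claim that
\[ X>\tfrac14\e\sigma^{-3/2} \]
on the whole curve. At a first point of equality, (\ref{red}) would give $L_+X\ge-C\e^{3/2}\sigma^{-5/2}$, whereas $L_+(\frac14\e\sigma^{-3/2})\le-\frac38\e\sigma^{-5/2}$. The difference would have positive derivative at its first zero, which is impossible.

In particular $X>0$. We drop the term $-aX^2$ in (\ref{red}), and Gronwall's inequality gives
\[ X\le\exp(C\delta)\,(3\e+C\delta^2)\,\sigma_0^{-3/2}\le4\e\sigma_0^{-3/2}. \]
At the starting point $|t-r|=\sigma_0-1$, and along the curve $|L_+(t-r)|\le C|U|\le C\delta\sigma^{-9/10}$. So $|t-r|\le\sigma_0-1+\sigma^{1/10}$, which gives $\kappa\le\sigma_0$. Thus $0<X\le4\e\kappa^{-3/2}$.

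We have improved (\ref{B}) as required, and the improved bounds hold at $t=0$. By continuity in $t_2$, and since $\Lambda$ is arbitrary, they hold for $0\le t\le t_1$ and all $r$. Consequently (\ref{in}) and (\ref{out}) hold with $\e$ in place of $\delta$. It follows that $|V|\le C\e$ everywhere, and that $|\nabla_yV|\le C\e/(1+t)$ for $r\ge1$.

On the ball $\{r\le1\}$ we have $|V|\le C\e(1+t)^{-3/2}$. By (\ref{energy}), (\ref{H}) and the Sobolev inequality, $\|V\|_{C^{10}}\le C\e(1+t)^{C\delta}$. Interpolation on this ball gives
\[ |\nabla_yV|\le C\|V\|_{C^0}^{9/10}\|V\|_{C^{10}}^{1/10}\le C\e(1+t)^{-27/20+C\delta}\le\frac{C\e}{1+t}.\qedhere \]
\end{proof}

For small $\e$ we have $C\e<\delta/2$. By Lemma \ref{boot} and continuity, (\ref{H}) holds on $[0,t^*)$. Therefore $t^*=\infty$, and $|V|\le C\e$ for all $t\ge0$.

The function $-u(-\tau,y)$ solves (\ref{gas}) for $\tau\le0$ with the same data (\ref{data}). The hyperplane $\tau=0$ is noncharacteristic, so the data determine all derivatives on it, and the two solutions join smoothly. The resulting entire solution is not affine, because $u_\tau(0,y)$ is not constant. We have proved the following theorem.

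\begin{thm}\label{example}
Let $F=\alpha+\beta$ be a Randers norm on $\R^{n+1}$ with $n\ge4$ and $\|\beta\|_\alpha>1/\sqrt{n+1}$. Then there are smooth entire BH-minimal graphs $x_{n+1}=u(x)$ which are not hyperplanes. They can be chosen with $\nabla u$ uniformly as close as desired to a constant vector.
\end{thm}

\begin{rem}
If $b<1/\sqrt{n+1}$, an entire BH-minimal graph with bounded gradient satisfies a uniformly elliptic equation, so it is a hyperplane by the De Giorgi--Nash--Moser theorem. Hence the bound on $b$ in Theorem \ref{example} cannot be lowered. For $n\ge5$, examples can also be obtained from the small data theorem of Klainerman \cite{Kl} in four or more space dimensions. That theorem does not cover $n=4$, where there are three space dimensions and the last inequality in (\ref{coef}) violates the null condition.
\end{rem}

\end{document}
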